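\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\res}{res}

\title{\bf The exact growth rate of Hermitian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Palma bounded the growth rate of certain subsets of a Hermitian locally compact group. We replace his bound by an exact formula, valid for every relatively compact subset $S$ of every Hermitian, or merely quasi-Hermitian, group: the sets $S^n$ grow at the same exponential rate as the largest single set $UgU$ with $g\in S^n$, where $U$ is a fixed neighbourhood of the identity. Conversely, this formula characterizes quasi-Hermitian groups among all extensions of one SIN group by another, in particular among all metabelian groups. The converse fails for solvable groups of derived length three, where a central extension of order two can destroy the quasi-Hermitian property.
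\end{abstract}

\section*{Introduction}

Let $G$ be a locally compact group with left Haar measure $\mu$ and modular function $\Delta$. One calls $G$ \emph{Hermitian} if $f=f^*$ forces the spectrum of $f\in L^1(G)$ to be real, and \emph{quasi-Hermitian} if this is required only for $f\in C_c(G)$. Groups of subexponential growth are quasi-Hermitian, by an argument that goes back to Hulanicki \cite{hul} (see \cite{palma hecke,sw}).

In the opposite direction, Palma \cite[Theorem 2.1]{palma} proved the following. Let $S$ be a relatively compact symmetric subset of a Hermitian group which does not generate a compact subgroup, and suppose that $SK\subseteq S$ for a relatively compact set $K$ of positive measure. Then the growth rate $\omega_G(S)=\lim_n\mu(S^n)^{1/n}$ satisfies
\begin{equation}\label{palma bound}
\omega_G(S)\le\frac{\int_S\Delta^{-1/2}\,d\mu}{2\,\mu(K)\,\inf_S\Delta^{-1/2}}\,.
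\end{equation}
He deduced that certain Burnside groups, groups of tree automorphisms and $p$-adic linear groups are not Hermitian.

Two general theorems have been found since. Samei and Wiersma \cite{sw} showed that quasi-Hermitian groups are amenable. Omland \cite{omland} showed that a discrete Hermitian group has no non-trivial ICC quotient, and so is virtually nilpotent if it is finitely generated. Neither theorem determines the growth of non-discrete Hermitian groups. This growth can be exponential, as it is for the affine group of any local field (Carter \cite{carter}).

In this article we find out where such growth comes from. Fix a relatively compact neighbourhood $U$ of the identity. If conjugation by $g$ distorts $U$, then the single set $UgU$ is already large. Our main result, Theorem \ref{main theorem}, says that a quasi-Hermitian group has no other source of exponential growth: for every non-empty relatively compact open set $S$,
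\begin{equation}\label{formula}
\lim_{n\to\infty}\mu(S^n)^{\frac1n}=\lim_{n\to\infty}\Big(\sup_{g\in S^n}\mu(UgU)\Big)^{\frac1n}.
\end{equation}
The group is arbitrary, $S$ need not be symmetric, and no set $K$ is needed. The inequality $\geq$ holds in every group, so no smaller upper bound is possible. If $K$ is a compact open subgroup we obtain
\[
\omega_G(S)\le\max_{g\in S}\,[K:K\cap gKg^{-1}]\,.
\]
For comparison, in a unimodular group the right side of (\ref{palma bound}) is half the \emph{sum} of these indices over the double cosets in $S$.

One would like (\ref{formula}) to characterize quasi-Hermitian groups. We prove that it does whenever $G$ has a closed normal subgroup $N$ such that $N$ and $G/N$ have small invariant neighbourhoods (Theorem \ref{converse theorem}). This class contains all discrete groups and all metabelian groups. We also prove that it does not in general (Proposition \ref{counterexample}). In the counterexample, a quasi-Hermitian group and a non-quasi-Hermitian one differ only by a central subgroup of order two, so growth rates cannot tell them apart. Our converse statements concern only the quasi-Hermitian property: by Omland's theorem, finitely generated groups of intermediate growth are not Hermitian, although they satisfy (\ref{formula}).

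Palma estimated the capacity of one positive function. We use instead a family of functions depending polynomially on a point of a torus, together with the spectral invariance theorem of \cite{sw}. Their operator norms are small for the same reason that Hadamard matrices have small norm. Their spectral radii in $L^1(G)$ are bounded below on average by means of Mahler measures, in the spirit of Herman's subharmonicity method \cite{herman}.

Section \ref{preliminaries section} contains the facts we need about spectral radii, Mahler measures and growth. The main result and its converse are proved in Section \ref{main section}. Section \ref{applications section} gives new examples of both kinds, the counterexample, and some open questions.

\section{Preliminaries}\label{preliminaries section}

Our convention for the modular function is $\mu(Eg)=\Delta(g)\mu(E)$. A set is \emph{bounded} if it is relatively compact. A \emph{neighbourhood} is always an open, bounded, symmetric neighbourhood of the identity. For $f\in L^1(G)$ we write $f^{*n}$ for the convolution powers and $R(f)$ for the spectral radius in $L^1(G)$. The left regular representation on $L^2(G)$ is denoted by $\lambda$.

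\subsection{Spectral radius and Mahler measure}

\begin{thm}[Samei, Wiersma \cite{sw}]\label{sw theorem}
A locally compact group $G$ is quasi-Hermitian if and only if every $f\in C_c(G)$ has the same spectrum in $L^1(G)$ and in $C_r^*(G)$.
\end{thm}

It follows that $G$ is quasi-Hermitian if and only if
\begin{equation}\label{criterion}
R(f)\le\|\lambda(f)\|\qquad\text{for all }f\in C_c(G)\,.
\end{equation}
Necessity is immediate from the theorem. For sufficiency, suppose that a selfadjoint $f\in C_c(G)$ has a non-real spectral value $\zeta$. Runge's theorem gives a polynomial $p$ with $p(0)=0$ such that $|p(\zeta)|$ exceeds the maximum of $|p|$ on $[-\|\lambda(f)\|,\|\lambda(f)\|]$. Then $p(f)$ violates (\ref{criterion}).

The \emph{logarithmic Mahler measure} of a non-zero polynomial $P$ in $m$ variables is
\[
\mathcal M(P):=\int_{\T^m}\log|P(z)|\,dz\,,
\]
where $dz$ is the Haar probability measure of the torus. It is classical that $\mathcal M(P)\geq0$ if $P$ has integer coefficients. In a general locally compact group our coefficients will not be integers, and we use the following substitute.

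\begin{lemma}\label{mahler lemma}
Let $m,n\geq1$, $J=m^2$ and $\delta>0$. Let $P_0,\dots,P_J$ be non-zero polynomials in $m$ variables, with non-negative coefficients and of degree at most $n$ in each variable. Suppose that, for $1\le j\le J$, every monomial occurring in $P_{j-1}$ has coefficient at least $\delta$ in $P_j$. Then
\[
\frac1J\sum_{j=1}^J\mathcal M(P_j)\geq\log\delta-3n\,.
\]
\end{lemma}

\begin{proof}
For $\theta\in\mathbb R^m$ put
\[
\Phi_j(\theta):=\int_{\T^m}\log|P_j(e^{\theta_1}z_1,\dots,e^{\theta_m}z_m)|\,dz\,,
\]
and let $H_j(\theta)$ be the maximum of $\langle k,\theta\rangle$ over the monomials $z^k$ occurring in $P_j$. The function $\Phi_j$ is the Ronkin function of $P_j$. It is finite and convex, because $\log|P_j|$ is plurisubharmonic (see \cite{pr}). The convex function $t\mapsto\Phi_j(t\theta)-tH_j(\theta)$ is bounded above on $[0,\infty)$ by $\log P_j(1,\dots,1)$, so it is non-increasing. Hence
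\begin{equation}\label{ronkin}
\mathcal M(P_j)=\Phi_j(0)\geq\Phi_j(\theta)-H_j(\theta)\,.
\end{equation}

Let $Q\neq0$ be a polynomial of degree at most $n$ in one variable, with non-zero roots $\alpha_i$. Jensen's formula gives
\[
\log|Q(e^t)|-\int_\T\log|Q(e^t\zeta)|\,d\zeta\le\sum_i\log\big(1+e^{-|t-\log|\alpha_i||}\big)\,.
\]
The integral of the right side over $t\in\mathbb R$ is at most $2n$, so its mean over $[0,m]$ is at most $2n/m$. Let $\mathbb E$ denote the mean over $\theta\in[0,m]^m$. Applying this estimate to each of the $m$ variables in turn, we get for $j\geq1$
\[
\mathbb E\,\Phi_j\;\geq\;\mathbb E\log P_j(e^{\theta_1},\dots,e^{\theta_m})-2n\;\geq\;\log\delta+\mathbb E\,H_{j-1}-2n\,.
\]
By (\ref{ronkin}), $\mathcal M(P_j)\geq\log\delta-2n-\mathbb E(H_j-H_{j-1})$. Now sum over $j$, and use that $H_0\geq0$ and $H_J\le nJ$ on $[0,m]^m$.
\end{proof}

\subsection{Growth of sets and of double cosets}

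We need three standard estimates. The second is due to Guivarc'h \cite[Lemme I.1]{guiv}.

\begin{lemma}\label{measure lemma}
Let $U$ be a neighbourhood in $G$.
\begin{itemize}
\item[i)] For every neighbourhood $V$ there is a constant $c$ such that $\mu(VE)\le c\,\mu(UE)$ and $\mu(EV)\le c\,\mu(EU)$ for all $E\subseteq G$.
\item[ii)] If $E,F$ are bounded and one of them is open, then $\mu(U)\mu(EF)\le\mu(EU)\mu(UF)$.
\item[iii)] There are $c,d>0$ such that for every $k\geq1$ some neighbourhood $V$ satisfies $V^k\subseteq U$ and $\mu(V)\geq ck^{-d}$.
\end{itemize}
\end{lemma}

\begin{proof}
For i), cover $V$ by finitely many left, respectively right, translates of $U$. For ii), note that $\chi_{EU}*\chi_{UF}\geq\mu(U)$ on $EF$ and integrate. For iii), the Gleason--Yamabe theorem \cite{mz} gives an open subgroup $G'$ and a compact normal subgroup $C$ of $G'$ such that $C\subseteq U$ and $G'/C$ is a Lie group. Give $G'/C$ a left invariant Riemannian metric. The preimage of the open ball of some radius $r>0$ around the identity lies in $U$. Take for $V$ the preimage of the open ball of radius $r/k$.
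\end{proof}

\begin{df}
Let $U$ be a neighbourhood and $S\subseteq G$ a non-empty bounded set. The \emph{growth rate} and the \emph{double coset growth rate} of $S$ are
\[
\omega_G(S):=\lim_{n\to\infty}\mu(US^nU)^{\frac1n}\,,\qquad
\rho_G(S):=\lim_{n\to\infty}\Big(\sup_{g\in S^n}\mu(UgU)\Big)^{\frac1n}.
\]
\end{df}

By Lemma \ref{measure lemma} ii), the sequence $\mu(US^nU)/\mu(U)$ and the function $g\mapsto\mu(UgU)/\mu(U)$ are submultiplicative. So both limits exist, and
\begin{equation}\label{basic}
1\le\rho_G(S)\le\omega_G(S)<\infty\,,\qquad\rho_G(S)\le\sup_{g\in S}\frac{\mu(UgU)}{\mu(U)}\,.
\end{equation}
By Lemma \ref{measure lemma} i) they do not depend on $U$. Clearly $\omega_G(S^k)=\omega_G(S)^k$ and $\rho_G(S^k)=\rho_G(S)^k$.

If $S$ is open, or compact with non-empty interior, then $\omega_G(S)$ is the usual growth rate $\lim_n\mu(S^n)^{1/n}$. Indeed, we can choose $s$ and $U$ with $sU\cup Us\subseteq S$, and then $sUS^nUs\subseteq S^{n+2}$. The group has \emph{subexponential growth} if $\omega_G(S)=1$ for all $S$.

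In a totally disconnected group, $\rho_G(\{g\})$ is Willis' scale of $g^{-1}$, by a formula of M\"oller \cite{moller}. Thus $\rho_G$ is related to the scale as the joint spectral radius is related to the spectral radius.

\section{Main Results}\label{main section}

\subsection{The growth formula}

\begin{thm}\label{main theorem}
Let $G$ be a locally compact group. If some non-empty bounded set $S\subseteq G$ satisfies
\[
\omega_G(S)>\rho_G(S)\,,
\]
then some selfadjoint element of $C_c(G)$ has non-real spectrum in $L^1(G)$. In other words, if $G$ is Hermitian or quasi-Hermitian, then $\omega_G(S)=\rho_G(S)$ for every non-empty bounded set $S$.
\end{thm}

The theorem will follow from an inequality which gains a fixed factor each time a set can be halved without cutting the sets $UgU$. Put
\[
\kappa:=\Big(\frac{2+\sqrt2}{4}\Big)^{1/4}<1\,.
\]

\begin{lemma}\label{halving lemma}
Let $G$ be quasi-Hermitian and $U$ a neighbourhood. There are $c,d>0$ with the following property. If $T$ is a non-empty bounded set, $m\geq1$ is an integer, and $\mu(UgU)\le2^{-m}\mu(UTU)$ for all $g\in T$, then
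\[
\omega_G(T)\le c\,m^d\kappa^m\mu(UTU)\,.
\]
\end{lemma}

\begin{proof}
Put $M:=\mu(UTU)$ and $J:=m^2$. The constants $c_1,c_2,d$ below do not depend on $T$ or $m$.

\emph{Step 1: a family of functions.} Choose a maximal family of elements $g_i\in T$ such that the sets $Ug_iU$ are pairwise disjoint. It is finite, and $\sum_i\mu(Ug_iU)\le M$. By maximality $T\subseteq\bigcup_iU^2g_iU^2$. Distribute the indices $i$ among $2^m$ classes $I_a$, $a\in\{0,1\}^m$, by putting each index in turn into a class for which the sum of the $\mu(Ug_i U)$ is smallest so far. In the end each of these sums is at most $2\cdot2^{-m}M$. The sets
\[
E_a:=\bigcup_{i\in I_a}U^3g_iU^3
\]
cover $UTU$, and $\mu(UE_aU)\le c_12^{-m}M$ by Lemma \ref{measure lemma} i).

By Lemma \ref{measure lemma} iii) there is a neighbourhood $V$ with $V^{2J+1}\subseteq U$ and $\mu(V)\geq c_2m^{-d}$. For $0\le j\le J$ choose a continuous function $\varphi_{a,j}:G\to[0,1]$ which equals $1$ on $V^{2j}E_aV^{2j}$ and vanishes outside $V^{2j+1}E_aV^{2j+1}$. Then $\|\varphi_{a,j}\|_1\le c_12^{-m}M$, and for $j\geq1$
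\begin{equation}\label{room}
\varphi_{a,j-1}(s)>0\quad\Longrightarrow\quad\varphi_{a,j}=1\ \text{ on }VsV\,.
\end{equation}
For $z\in\T^m$ we define a matrix $A_z$, indexed by $\{0,1\}^m$, and functions $f_{j,z}\in C_c(G)$ by
\[
A_z(a,b):=\prod_{l=1}^mz_l^{a_lb_l}\,,\qquad f_{j,z}:=\sum_{a,b}A_z(a,b)\,\varphi_{a,j}*\varphi_{b,j}\,.
\]

\emph{Step 2: the operator norms.} The operator $\lambda(f_{j,z})$ is the product of the row $(\lambda(\varphi_{a,j}))_a$, the scalar matrix $A_z$, and the column $(\lambda(\varphi_{b,j}))_b$. Therefore
\[
\|\lambda(f_{j,z})\|\le\|A_z\|\sum_a\|\varphi_{a,j}\|_1^2\le c_1^2M^2\,2^{-m}\|A_z\|\,.
\]
Now $A_z$ is the tensor product of the matrices $\left(\begin{smallmatrix}1&1\\1&z_l\end{smallmatrix}\right)$, whose norms are $(2+|1+z_l|)^{1/2}$. Since $\int_\T|1+\zeta|\,d\zeta\le\sqrt2$, concavity of the logarithm gives $\int\log\|A_z\|\,dz\le\frac m2\log(2+\sqrt2)$. Hence
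\begin{equation}\label{upper}
\int_{\T^m}\log\|\lambda(f_{j,z})\|\,dz\le2\log(c_1\kappa^mM)\,.
\end{equation}

\emph{Step 3: the spectral radii.} Fix $n\geq1$ and $g\in X_n:=UT^{2n}U$. Then $P_j(z):=f_{j,z}^{*n}(g)$ is a polynomial of degree at most $n$ in each variable. It is the sum, over all sequences $a^1,\dots,a^{2n}\in\{0,1\}^m$, of the monomials $\prod_{i=1}^nA_z(a^{2i-1},a^{2i})$ multiplied by the non-negative numbers
\begin{equation}\label{path integral}
\int_{G^{2n-1}}\prod_{i=1}^{2n}\varphi_{a^i,j}(x_{i-1}^{-1}x_i)\,d\mu(x_1)\cdots d\mu(x_{2n-1})\,,\qquad x_0=e,\ x_{2n}=g\,.
\end{equation}
Since $g\in(UTU)^{2n}$ and the sets $E_a$ cover $UTU$, one of the continuous integrands with $j=0$ is positive somewhere. Thus $P_0\neq0$. Suppose that (\ref{path integral}) is positive for some sequence and the index $j-1$, and let $(x_i)$ be a point where the integrand is positive. By (\ref{room}), the integrand for the same sequence and the index $j$ equals $1$ on $x_1V\times\dots\times x_{2n-1}V$. So Lemma \ref{mahler lemma} applies with $\delta=\mu(V)^{2n-1}$, and
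\begin{equation}\label{pointwise mahler}
\frac1J\sum_{j=1}^J\int_{\T^m}\log|f_{j,z}^{*n}(g)|\,dz\geq(2n-1)\log\mu(V)-3n\qquad(g\in X_n)\,.
\end{equation}
By Jensen's inequality,
\[
\log\|f_{j,z}^{*n}\|_1\geq\log\mu(X_n)+\frac1{\mu(X_n)}\int_{X_n}\log|f_{j,z}^{*n}(g)|\,d\mu(g)\,.
\]
We average this over $j$ and $z$. The integrand is bounded above, so we may change the order of integration and use (\ref{pointwise mahler}). This gives
\[
\frac1J\sum_{j=1}^J\int_{\T^m}\frac1n\log\|f_{j,z}^{*n}\|_1\,dz\geq\frac1n\log\mu(X_n)+\frac{2n-1}n\log\mu(V)-3\,.
\]
The integrands on the left are bounded above uniformly in $n$ and $z$, and they converge to $\log R(f_{j,z})$. By Fatou's lemma,
\begin{equation}\label{lower}
\frac1J\sum_{j=1}^J\int_{\T^m}\log R(f_{j,z})\,dz\geq2\log\omega_G(T)+2\log\mu(V)-3\,.
\end{equation}
Together, (\ref{criterion}), (\ref{upper}) and (\ref{lower}) give $\omega_G(T)\mu(V)\le e^{3/2}c_1\kappa^mM$. Since $\mu(V)\geq c_2m^{-d}$, the lemma follows.
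\end{proof}

\begin{proof}[Proof of Theorem \ref{main theorem}]
Suppose that $G$ is quasi-Hermitian and that $\beta:=\log_2(\omega_G(S)/\rho_G(S))$ is positive. Let $m_k$ be the largest integer with
\[
2^{m_k}\sup_{g\in S^k}\mu(UgU)\le\mu(US^kU)\,.
\]
Then $m_k/k\to\beta$. For large $k$, Lemma \ref{halving lemma} with $T=S^k$ gives
\[
\omega_G(S)^k\le c\,m_k^d\,\kappa^{m_k}\mu(US^kU)\,.
\]
Taking $k$-th roots and letting $k\to\infty$, we get $\omega_G(S)\le\kappa^\beta\omega_G(S)$. This is impossible.
\end{proof}

By (\ref{basic}) and the identity $\mu(KgK)=[K:K\cap gKg^{-1}]\,\mu(K)$, we obtain a criterion whose threshold can be read off from $S$ itself.

\begin{cor}\label{index corollary}
Let $K$ be a compact open subgroup of $G$. If some non-empty bounded set $S$ satisfies
\[
\omega_G(S)>\max_{g\in S}\,[K:K\cap gKg^{-1}]\,,
\]
then $G$ is not quasi-Hermitian, and hence not Hermitian.
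\end{cor}

\begin{rem}\label{comparison}
Let $S=S^{-1}=SK$, and let $D\subseteq S$ be a double coset of $K$. If $D\neq D^{-1}$, then $\Delta^{-1/2}$ has the same integral over $D$ and over $D^{-1}$, so the right side of (\ref{palma bound}) is at least $\mu(D)/\mu(K)$. The same bound is clear if $\mu(D)\le\mu(S)/2$. Thus the threshold in Corollary \ref{index corollary} is at most Palma's, unless one symmetric double coset fills more than half of $S$. In that case (\ref{palma bound}) can fail although $\omega_G(S)=\rho_G(S)$. This happens for the automorphism group of a regular tree of degree at least three, which is not amenable and so is covered by \cite{sw}.
\end{rem}

\subsection{The converse}

A locally compact group is a \emph{SIN group} if it has a basis of conjugation invariant neighbourhoods. Abelian, compact and discrete groups are SIN groups, and SIN groups are unimodular.

\begin{thm}\label{converse theorem}
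Suppose that $G$ has a closed normal subgroup $N$ such that $N$ and $G/N$ are SIN groups. Then $G$ is quasi-Hermitian if and only if $\omega_G(S)=\rho_G(S)$ for every non-empty bounded set $S\subseteq G$.
\end{thm}

We first prove a sufficient condition which is valid in every locally compact group.

\begin{df}
A \emph{weight} is a submultiplicative Borel function $w:G\to[1,\infty)$ which is bounded on bounded sets. It is \emph{admissible} if for every neighbourhood $V$ there is $c>0$ with the following property: for every $g\in G$ there are non-empty bounded open sets $X,Y$ with
\[
XY^{-1}\subseteq VgV\qquad\text{and}\qquad\mu(X)\mu(Y^{-1})\geq c\,w(g)\sqrt{\mu(X)\mu(Y)}\,.
\]
\end{df}

\begin{prop}\label{weight proposition}
If $w$ is an admissible weight and $\omega_G(S)\le\sup_Sw$ for every non-empty bounded set $S$, then $G$ is quasi-Hermitian.
\end{prop}

\begin{proof}
We verify (\ref{criterion}). Let $f\in C_c(G)$ with $R(f)>0$, and put $b:=\|\lambda(f)\|>0$.

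\emph{Step 1: a pointwise estimate.} Write $\|F\|_w:=\sup_G w|F|$. We claim that
\begin{equation}\label{pointwise}
\|f^{*n}\|_w\le c_0b^n\qquad(n\geq1)
\end{equation}
for some constant $c_0$. For $a,F,a'\in C_c(G)$, submultiplicativity of $w$ gives
\[
\|a*F*a'\|_w\le\|wa\|_1\,\|F\|_w\int_G|wa'|(x^{-1})\,d\mu(x)\,.
\]
Moreover $(f*F*f)(ugv)=\big(f(u\,\cdot)*F*f(\cdot\,v)\big)(g)$. Since $f$ is uniformly continuous and compactly supported, there is therefore a neighbourhood $V$ such that
\begin{equation}\label{oscillation}
w(g)\,\big|(f*F*f)(x)-(f*F*f)(g)\big|\le\tfrac12b^2\|F\|_w
\end{equation}
for all $F\in C_c(G)$, $g\in G$ and $x\in VgV$.

Given $g$, let $X,Y$ be as in the definition of admissibility. The function
\[
\psi(x):=(\chi_X*\chi_{Y^{-1}})(x)=\langle\lambda(x)\chi_Y,\chi_X\rangle
\]
is non-negative, vanishes outside $VgV$ and has integral $\mu(X)\mu(Y^{-1})$. Also,
\[
\Big|\int_Gf^{*(n+2)}\psi\,d\mu\Big|\le b^{n+2}\sqrt{\mu(X)\mu(Y)}\le\frac{b^{n+2}}{c\,w(g)}\int_G\psi\,d\mu\,.
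\]
Averaging (\ref{oscillation}) against $\psi$, with $F=f^{*n}$, we obtain
\[
\|f^{*(n+2)}\|_w\le c^{-1}b^{n+2}+\tfrac12b^2\|f^{*n}\|_w\,.
\]
This implies (\ref{pointwise}) by induction.

\emph{Step 2: a volume estimate.} Fix a neighbourhood $U$ and $0<\eps<1$, and put $\Lambda:=\sup_{\supp f}w$. By submultiplicativity,
\[
r:=\lim_n\|w^\eps f^{*n}\|_1^{1/n}=\inf_n\|w^\eps f^{*n}\|_1^{1/n}\geq R(f)\,.
\]
Choose $k$ so that $h:=f^{*k}$ satisfies
\begin{equation}\label{choice of k}
e^{-\eps^2k}\|w^\eps h\|_1<r^k\,.
\end{equation}
Let $D:=\supp h$. Define the \emph{cost} of a non-empty word $s_1\cdots s_n$ with letters in $D$ to be $\sum_i(\log w(s_i)+\eps)$. Each letter has cost between $\eps$ and $L:=k\log\Lambda+\eps$. Let $B_\tau$ be the set of elements of $G$ represented by a word of cost at most $\tau$. It is a bounded set.

On $S:=B_{L+L/\eps}$ we have $w\le e^{L+L/\eps}$. By hypothesis there is then a constant $c_1$ with $\mu(US^iU)\le c_1e^{(2L+L/\eps)i}$ for all $i\geq1$. Every word can be cut into subwords of cost at most $L+L/\eps$, all but the last having cost at least $L/\eps$. Hence $B_\tau$ is covered by the sets $S^i$ with $1\le i\le1+\eps\tau/L$, and
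\begin{equation}\label{volume}
\mu(UB_\tau U)\le c_2e^{(1+2\eps)\tau}\qquad(\tau\geq0)\,.
\end{equation}

\emph{Step 3: conclusion.} The function $h^{*n}$ is supported in $D^n$, where $w\le\Lambda^{kn}$. For integers $0\le j\le kn\log\Lambda$ put
\[
Z_{n,j}:=\{g:\ j\le\log w(g)<j+1\}\cap UB_{j+1+2\eps kn}U\,,\qquad Z_n:=\bigcup_jZ_{n,j}\,.
\]
If $g\notin Z_n$, then every factorization $g=s_1\cdots s_n$ with $s_i\in D$ has cost greater than $\log w(g)+2\eps kn$, so that $\prod_iw(s_i)\geq e^{\eps kn}w(g)$. Therefore
\[
w^\eps|h^{*n}|\le e^{-\eps^2kn}(w^\eps|h|)^{*n}\qquad\text{outside }Z_n\,.
\]
By (\ref{choice of k}), the integral of the right side is $o(r^{kn})$. But $\|w^\eps h^{*n}\|_1\geq r^{kn}$. So for large $n$, (\ref{pointwise}) and (\ref{volume}) give
\begin{align*}
\tfrac12r^{kn}\le\int_{Z_n}w^\eps|h^{*n}|\,d\mu
&\le\Lambda^{\eps kn}c_0b^{kn}\sum_je^{-j}c_2e^{(1+2\eps)(j+1+2\eps kn)}\\
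&\le c_3\,(1+kn\log\Lambda)\,\big(b\,\Lambda^{3\eps}e^{6\eps}\big)^{kn},
\end{align*}
with $c_3$ independent of $n$. Hence $R(f)\le r\le b\,\Lambda^{3\eps}e^{6\eps}$. Letting $\eps\to0$ we get $R(f)\le b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse theorem}]
By Theorem \ref{main theorem} and Proposition \ref{weight proposition}, it suffices to find an admissible weight $w$ such that
\begin{equation}\label{rho and w}
\rho_G(S)\le\sup_Sw\qquad\text{for every non-empty bounded }S\,.
\end{equation}
Let $\nu$ be a Haar measure of $N$, let $\pi:G\to G/N$ be the quotient map, and write $E^g:=g^{-1}Eg$. Since $N$ and $G/N$ are unimodular, Weil's integration formula shows that $\Delta=1$ on $N$ and that $\nu(E^g)=\Delta(g)\nu(E)$ for Borel sets $E\subseteq N$. Fix a neighbourhood $W$ in $N$ and put
\[
w(g):=\frac{\nu(W^gW)}{\nu(W)}\,.
\]
This function is at least $1$, lower semicontinuous, and bounded on bounded sets. It satisfies $\Delta(g)w(g^{-1})=w(g)$, because $WW^g$ is the inverse of $W^gW$. Lemma \ref{measure lemma} ii), applied in $N$ with the neighbourhood $W^s$, gives
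\begin{equation}\label{one step}
\nu(E^sW)\le w(s)\,\nu(EW)\qquad(s\in G,\ E\subseteq N\text{ bounded})\,.
\end{equation}
Taking $E=W^g$, we see that $w$ is a weight.

We write $\asymp$ for equality up to a bounded factor which depends only on the neighbourhoods involved. For every neighbourhood $V$ in $G$ we have
\begin{equation}\label{weil}
\mu(EV)\asymp\nu(EW)\qquad(E\subseteq N)\,.
\end{equation}
Indeed, by Weil's formula $\mu(EV)$ is the integral over $\pi(x)\in\pi(V)$ of
\[
\nu(x^{-1}EV\cap N)=\Delta(x)\,\nu\big(E(Vx^{-1}\cap N)\big)\,,
\]
where we may take $x\in V$. Then $Vx^{-1}\subseteq V^2$. If $V'$ is a neighbourhood with $V'V'\subseteq V$, then also $Vx^{-1}\supseteq V'$ for $x\in V'$. So (\ref{weil}) follows from Lemma \ref{measure lemma} i) in $N$.

\emph{Admissibility.} Given a neighbourhood $V_0$ in $G$, choose a neighbourhood $V$ with $V^2\subseteq V_0$, and a neighbourhood $W_1\subseteq V\cap N$ in $N$ which is invariant under conjugation by $N$. Put $X:=VgW_1$ and $Y:=VW_1^g$. Since $W_1$ commutes with every subset of $N$,
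\[
XY^{-1}=VgW_1W_1^gV=VgW_1^gW_1V=VW_1gW_1V\subseteq V_0gV_0\,.
\]
Each of $W^g$ and $W_1^g$ is covered by a number of left translates of the other which does not depend on $g$. So (\ref{weil}) gives $\mu(Y^{-1})\asymp\nu(W_1^gW)\asymp w(g)$. As $\Delta=1$ on $N$, also $\mu(Y)\asymp w(g)$. The same estimate for $g^{-1}$ gives
\[
\mu(X)=\Delta(g)\,\mu(VgW_1g^{-1})\asymp\Delta(g)w(g^{-1})=w(g)\,.
\]
Hence $w$ is admissible.

\emph{Proof of (\ref{rho and w}).} Since $S$ is bounded, there is a neighbourhood $V_1$ in $G$ with $V_1^sV_1\cap N\subseteq W$ for all $s\in S$. Choose an invariant neighbourhood $Q\subseteq\pi(V_1)$ in $G/N$, and put $V:=V_1\cap\pi^{-1}(Q)$, so that $\pi(V)=Q$. For $v\in V$ and $s\in S$ there is $v'\in V$ with $\pi(v')=\pi(s^{-1}vs)$, and then $s^{-1}vsv'^{-1}\in W$. Thus $Vs\subseteq sWV$.

Let $g=s_1\cdots s_n$ with $s_i\in S$. By induction $Vg\subseteq gE_nV$, where $E_0:=\{e\}$ and $E_i:=E_{i-1}^{s_i}W$. By Lemma \ref{measure lemma} i) and (\ref{one step}),
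\[
\nu(E_iW)=\nu(E_{i-1}^{s_i}W^2)\le c\,w(s_i)\,\nu(E_{i-1}W)\,,
\]
where $c$ depends on $W$ but not on $S$. Since $\mu(VgV)\le\mu(E_nV^2)\asymp\nu(E_nW)$, we conclude that $\rho_G(S)\le c\sup_Sw$. Applied to $S^k$, this gives $\rho_G(S)^k\le c\,(\sup_Sw)^k$ for all $k$, and (\ref{rho and w}) follows.
\end{proof}

For metabelian groups only the individual elements of $S$ matter.

\begin{cor}\label{metabelian corollary}
A metabelian locally compact group $G$ is quasi-Hermitian if and only if
\[
\omega_G(S)=\sup_{g\in S}\rho_G(\{g\})
\]
for every non-empty compact set $S\subseteq G$.
\end{cor}

\begin{proof}
Theorem \ref{converse theorem} applies with $N=\overline{[G,G]}$. Neither growth rate changes when $S$ is replaced by its closure. So it suffices to show that $\rho_G(S)\le\beta$ whenever $S$ is compact and $\beta>\sup_{g\in S}\rho_G(\{g\})$.

The weight $w$ above factors through the abelian group $G/N$. If $U\supseteq W$ is a neighbourhood in $G$, then $w(g)\asymp\mu(WgU)\le\mu(UgU)$ by (\ref{weil}). Hence for each $s\in S$ there is $k$ with $w\le\beta^k$ on $s^kU$. Choose an open set $O\ni s$ with $O^k\subseteq s^kU$. Finitely many such sets $O$ cover $S$. Reordering a product of $n$ elements of $S$ modulo $N$, we can group all but a bounded number of its factors into blocks belonging to the corresponding sets $O^k$. Thus $\sup_{S^n}w\le c\beta^n$, and (\ref{rho and w}) gives $\rho_G(S)^n\le c\beta^n$ for all $n$.
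\end{proof}

Proposition \ref{weight proposition} also has a consequence which needs no structural hypothesis. It extends the known result on groups of subexponential growth.

\begin{cor}\label{modular corollary}
If $\omega_G(S)\le\max(1,\sup_S\Delta)$ for every non-empty bounded set $S$, then $G$ is quasi-Hermitian.
\end{cor}

\begin{proof}
The weight $\max(1,\Delta)$ is admissible. Given $V$, choose a neighbourhood $V_1$ with $V_1^2\subseteq V$. Take $X=gV_1$, $Y=V_1$ if $\Delta(g)\le1$, and $X=V_1$, $Y=g^{-1}V_1$ otherwise.
\end{proof}

\section{Applications}\label{applications section}

\subsection{Groups with small double cosets}

Theorem \ref{main theorem} and Corollary \ref{modular corollary} give the following.

\begin{cor}
A locally compact group has subexponential growth if and only if it is quasi-Hermitian and $\rho_G(S)=1$ for every non-empty bounded set $S$.
\end{cor}

The condition $\rho_G=1$ holds if $G$ has a conjugation invariant neighbourhood $U$, for then $UgU=gU^2$. In particular it holds for discrete groups. This special case contains all the discrete examples of \cite{palma}; the question for discrete quasi-Hermitian groups is raised in \cite{sw}. For discrete Hermitian groups Omland's theorem says more.

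\subsection{Restricted wreath products}

Let $H$ be a locally compact group and $L$ a compact open subgroup. Let $B$ be the group of all $(h_i)\in H^\Z$ with $h_i\in L$ for all but finitely many $i$, topologized so that $K:=L^\Z$ is a compact open subgroup. Let $G:=B\rtimes\Z$, where the generator $t$ of $\Z$ shifts the coordinates to the right.

\begin{prop}
If $L\neq H$, then $G$ is not quasi-Hermitian.
\end{prop}

\begin{proof}
Take $h\in H\setminus L$, regarded as an element of $B$ in the coordinate $0$, and put $q:=[L:L\cap hLh^{-1}]$. Let $S:=(K\cup KhK)t$. Since $t$ normalizes $K$, the largest index $[K:K\cap gKg^{-1}]$ with $g\in S$ is $q$. The set $S^nt^{-n}$ consists of the $(h_i)$ with $h_i\in L\cup LhL$ for $0\le i<n$ and $h_i\in L$ otherwise. So $\mu(S^n)=(q+1)^n\mu(K)$, and Corollary \ref{index corollary} applies.
\end{proof}

Suppose that $H$ is a finite simple group and $\{e\}\neq L\neq H$. Then $G$ is amenable. Every open normal subgroup contains $B$, so every discrete quotient of $G$ is cyclic. Thus $G$ is excluded neither by amenability nor by applying Omland's theorem to its quotients.

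\subsection{Groups with a compacting automorphism}

Let $N$ be a locally compact group, $H$ a compact open subgroup, and $\alpha$ an automorphism with $\alpha(H)\subsetneq H$ and $N=\bigcup_{n\in\Z}\alpha^n(H)$. The second question in \cite{palma} asks whether $N\rtimes_\alpha\Z$ is Hermitian. We do not decide this, but we show that no function in $C_c$ can give a negative answer.

\begin{prop}\label{compacting}
The group $G=N\rtimes_\alpha\Z$ is quasi-Hermitian.
\end{prop}

\begin{proof}
Let $t$ be the generator of $\Z$, so that $txt^{-1}=\alpha(x)$, and let $q:=[H:\alpha(H)]$. Then $\Delta(xt^j)=q^j$ for $x\in N$. Let $S$ be non-empty and bounded, with image $I$ in $\Z$, and put $a:=\max(I\cup\{0\})$. We have $S\subseteq\bigcup_{j\in I}Lt^j$ for some subgroup $L=\alpha^{-k}(H)$. For $j_1,\dots,j_n\in I$, moving the powers of $t$ to the left gives
\[
Lt^{j_1}Lt^{j_2}\cdots Lt^{j_n}L\subseteq t^{j_1+\dots+j_n}\alpha^{-na}(L)\,.
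\]
So $LS^nL$ is covered by $O(n)$ sets of measure $q^{na}\mu(L)$. Hence $\omega_G(S)\le q^a=\max(1,\sup_S\Delta)$, and Corollary \ref{modular corollary} applies.
\end{proof}

\subsection{A central extension of order two}

Let $A:=\F_2((x))$ and $\mathcal O:=\F_2[[x]]$, and let $\res:A\to\F_2$ be the coefficient of $x^{-1}$. Let $H$ be the Heisenberg group $A\times A\times\F_2$ with the product
\[
(u,v,c)(u',v',c')=\big(u+u',\,v+v',\,c+c'+\res(uv')\big)\,.
\]
Put $G_1:=H\rtimes\Z$, where $t(u,v,c)t^{-1}=(xu,x^{-1}v,c)$. The element $z:=(0,0,1)$ is central and of order two. The quotient $G_0:=G_1/\langle z\rangle=A^2\rtimes\Z$ is metabelian, and $G_1$ has derived length three. The group $G_1$ is modelled on the four-dimensional non-Hermitian solvable Lie group treated by Leptin and Poguntke \cite{lp}.

\begin{prop}\label{counterexample}
In both $G_0$ and $G_1$, the growth rate of every non-empty bounded set equals its double coset growth rate. The group $G_0$ is quasi-Hermitian, but $G_1$ is not.
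\end{prop}

\begin{proof}
Let $S\subseteq G_0$ be non-empty and bounded, and let $p$ be the largest absolute value in its image in $\Z$. Then $S\subseteq\bigcup_{|j|\le p}Lt^j$ for some $L=(x^{-k}\mathcal O)^2$. For $|j_i|\le p$ we have
\[
Lt^{j_1}\cdots Lt^{j_n}L=t^{j_1+\dots+j_n}\big(x^{-k-b}\mathcal O\times x^{-k+a}\mathcal O\big)\,,
\]
where $a$ and $b$ are the least and the greatest of the numbers $0$ and $j_i+\dots+j_n$, $1\le i\le n$. There are $O(n^3)$ such sets, and each has measure $2^{b-a}\mu(L)\le2^{np}\mu(L)$. So $\omega_{G_0}(S)\le2^p$. If $s\in S$ has image $\pm p$, then $[L:L\cap s^nLs^{-n}]=2^{np}$. Hence $\omega_{G_0}(S)=\rho_{G_0}(S)=2^p$, and $G_0$ is quasi-Hermitian by Theorem \ref{converse theorem}.

If $U\subseteq G_1$ is the preimage of a neighbourhood in $G_0$, then every set $UEU$ is the preimage of the corresponding set in $G_0$. So both growth rates of a subset of $G_1$ equal those of its image.

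It remains to show that (\ref{criterion}) fails in $G_1$. Let $K:=\mathcal O\times\mathcal O\times\{0\}$, a compact open subgroup, and normalize $\mu(K)=1$. Put $D_n:=Kt^nK$, so that $\mu(D_n)=2^n$. We have $K=K_+K_-$, where $K_+:=\mathcal O\times\{0\}\times\{0\}$ and $K_-:=\{0\}\times\mathcal O\times\{0\}$. Since $tK_+t^{-1}\subseteq K_+$ and $t^{-1}K_-t\subseteq K_-$, it follows that $D_1^n=D_n$. The function $\chi_{D_1}^{*n}$ is $K$-bi-invariant, is supported in $D_n$ and has integral $2^n$, so it equals $\chi_{D_n}$.

The double cosets $D_n$ and $zD_n$ are distinct. Otherwise $z\in Kt^nKt^{-n}$, so $z=(u,v,0)(u',v',0)$ with $u,v\in\mathcal O$. This forces $v'=v$ and $\res(uv)=1$, which is impossible. Hence $f:=\frac12(\chi_{D_1}-\chi_{zD_1})\in C_c(G_1)$ satisfies
\[
f^{*n}=\tfrac12(\chi_{D_n}-\chi_{zD_n})\,,\qquad\|f^{*n}\|_1=2^n\,,\qquad R(f)=2\,.
\]

Let $P$ and $P'$ be the projections of $L^2(G_1)$ onto the vectors fixed by $\lambda(K)$ and by $\lambda(tKt^{-1})$, and let $E:=\frac12(1-\lambda(z))$. Then $\lambda(f)=2EP\lambda(t)P=2EPP'\lambda(t)$. The involutions $y:=(1,0,0)\in K$ and $y':=(0,x^{-1},0)\in tKt^{-1}$ satisfy $yy'=zy'y$, so $\lambda(y)$ and $\lambda(y')$ anticommute on the range of $E$. For the projections $Q:=\frac12(1+\lambda(y))\geq P$ and $Q':=\frac12(1+\lambda(y'))\geq P'$ this gives $EQQ'Q=\frac12EQ$. Therefore
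\[
\|\lambda(f)\|\le2\,\|EQQ'\|\le\sqrt2<R(f)\,.\qedhere
\]
\end{proof}

\subsection{Some questions}

\begin{itemize}
\item[1)] Let $G$ be a totally disconnected Hermitian group with scale function $s$. Is
\[
\omega_G(S)=\sup_{n\geq1}\,\max_{g\in S^n}s(g^{-1})^{1/n}
\]
for every non-empty compact set $S$?

By Theorem \ref{main theorem} this asks whether $\rho_G(S)$ can be computed along powers of single elements. Corollary \ref{metabelian corollary} gives a positive answer for metabelian groups.

\item[2)] Is a compactly generated metabelian group Hermitian as soon as it is quasi-Hermitian?

If so, the formula of Corollary \ref{metabelian corollary} characterizes the Hermitian groups in this class.

\item[3)] What must be added to amenability and the identity $\omega_G=\rho_G$ to characterize all quasi-Hermitian groups?

By Proposition \ref{counterexample}, the missing condition has to be sensitive to finite central extensions.
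\end{itemize}

\begin{thebibliography}{99}

\bibitem{carter} M. Carter, \emph{The affine group of a local field is Hermitian}, arXiv:2504.06893 (2025).

\bibitem{guiv} Y. Guivarc'h, \emph{Croissance polynomiale et p\'eriodes des fonctions harmoniques}, Bull. Soc. Math. France 101 (1973), 333--379.

\bibitem{herman} M. R. Herman, \emph{Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2}, Comment. Math. Helv. 58 (1983), 453--502.

\bibitem{hul} A. Hulanicki, \emph{On the spectral radius of hermitian elements in group algebras}, Pacific J. Math. 18 (1966), 277--287.

\bibitem{lp} H. Leptin, D. Poguntke, \emph{Symmetry and nonsymmetry for locally compact groups}, J. Funct. Anal. 33 (1979), 119--134.

\bibitem{moller} R. G. M\"oller, \emph{Structure theory of totally disconnected locally compact groups via graphs and permutations}, Canad. J. Math. 54 (2002), 795--827.

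\bibitem{mz} D. Montgomery, L. Zippin, \emph{Topological Transformation Groups}, Interscience, New York, 1955.

\bibitem{omland} T. Omland, \emph{Discrete hermitian groups are FC-hypercentral}, arXiv:2610.40226 (2026).

\bibitem{palma hecke} R. Palma, \emph{Quasi-symmetric group algebras and $C^*$-completions of Hecke algebras}, arXiv:1210.3807 (2012).

\bibitem{palma} R. Palma, \emph{On the growth of Hermitian groups}, Groups Geom. Dyn. 9 (2015), 29--53; arXiv:1305.5852.

\bibitem{pr} M. Passare, H. Rullg{\aa}rd, \emph{Amoebas, Monge--Amp\`ere measures, and triangulations of the Newton polytope}, Duke Math. J. 121 (2004), 481--507.

\bibitem{sw} E. Samei, M. Wiersma, \emph{Quasi-Hermitian locally compact groups are amenable}, Adv. Math. 359 (2020), 106897; arXiv:1805.07908.

\end{thebibliography}

\end{document}
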